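\documentclass[a4paper,11pt]{amsart}

\title[Random subproducts and randomization pairs]{Random subproducts and approximate isomorphism of randomization pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{stmaryrd}

\def\mbN{\mathbb{N}}
\def\mbP{\mathbb{P}}
\def\rd{\mathrm{d}}
\def\mcT{\mathcal{T}}
\def\mcD{\mathcal{D}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\acl}{acl}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\inv}{^{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\usepackage[hidelinks]{hyperref}

\begin{document}

\begin{abstract}
Hanson and Ibarluc\'ia proved that if an $\aleph_0$-categorical, $\aleph_0$-stable theory has a non-disintegrated strictly minimal set, then the theory of beautiful pairs of its randomization is not approximately $\aleph_0$-categorical. We give a short proof in which the classification of strictly minimal geometries is replaced by a single dependent triple of points.

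We also give a one-paragraph proof of their positive result for pure infinite sets.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\mcT$ for the class of complete classical theories in a countable language that are $\aleph_0$-categorical and $\aleph_0$-stable, and $\mcD$ for the class of those $T\in\mcT$ whose strictly minimal sets are all disintegrated. The randomization $T^R$ of a theory $T\in\mcT$ is a metric theory, and Ben Yaacov and Keisler \cite{BK} showed that it inherits both $\aleph_0$-categoricity and $\aleph_0$-stability.

Ben Yaacov, Berenstein and Henson \cite{BBH} conjectured that for any metric theory $U$ with these two properties, the theory $U_P$ of its beautiful pairs is approximately $\aleph_0$-categorical. Ibarluc\'ia \cite{Iba} classified the separable models of $U_P$ when $U=T^R$. Hanson and Ibarluc\'ia then refuted the conjecture with the following result \cite[Thm.~2.1]{HI}.

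\begin{theorem*}
For $T\in\mcT\setminus\mcD$, the prime model of $(T^R)_P$ and the separable beautiful pair of models of $T^R$ are not approximately isomorphic. In particular, $(T^R)_P$ fails to be approximately $\aleph_0$-categorical.
\end{theorem*}

Their proof extracts from an approximate isomorphism a random closed subset of a strictly minimal set. This subset has infinite codimension, yet it contains each given point with high probability, and averaging over a finite set of points gives a contradiction. They average over large finite closed sets. To do so they use the deep theorem that the geometry is affine or projective over a finite field (see \cite[Thm.~2.1]{CHL}). That theorem provides the sizes of the closed sets and the local modularity needed to compare codimensions, and the affine case is handled by conditioning on a base point.

In Section~\ref{s:negative} we keep this outline but average over a different set, for which none of that structure is needed. To see the idea, let $v_0,v_1,\dots$ be a basis of a vector space and let $W$ be a subspace. Toss fair coins $\xi_i\in\{0,1\}$. Then
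\[
v_0+\xi_1v_1+\dots+\xi_mv_m
\]
lies in $W$ with probability at most $2^{-\dim(v_1,\dots,v_m/W)}$. This is essentially Odlyzko's lemma \cite{Odl}, and it is a relative of the random subproduct lemma of computational group theory \cite{BCFLS}. The only property of addition involved is that each of $x$, $y$, $x+y$ is in the span of the other two. Over suitable parameters, every non-disintegrated minimal set has a substitute for addition with this property, directly from the definition.

The resulting proof uses neither the classification of geometries nor local modularity, and it does not distinguish between kinds of geometry. It also gives a better constant. If the minimal set is a quotient of a set of $n$-tuples, the two pairs are not $\epsilon$-isomorphic for any $\epsilon<1/n$. The bound in \cite{HI} is $1/(2n)$, or $1/n$ when the geometry is modular.

In Section~\ref{s:positive} we reprove the companion result \cite[Thm.~3.7]{HI}, using one explicit formula in place of an orbit decomposition and a measurable selection theorem.

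\begin{theorem*}
For the theory $T$ of pure infinite sets, $(T^R)_P$ is approximately $\aleph_0$-categorical.
\end{theorem*}

Apart from textbook facts, the proofs rely only on the list of separable models from \cite{Iba}, on which \cite{HI} relies as well. We do not address the conjecture of \cite{HI} that the second theorem extends to all of $\mcD$.

\section{Preliminaries}

For continuous logic we refer to \cite{BBHU}. Results of \cite{HI} are numbered as in its arXiv version, and those of \cite{Iba} as in the journal.

\subsection{Pairs and approximate isomorphisms}

An \emph{elementary pair} $(K,R)$ consists of a structure $K$, classical or metric, and an elementary substructure $R$. It is \emph{beautiful} if $R$ is $\aleph_0$-saturated and $K$ realizes every type over $R\cup F$, for every finite $F\subseteq K$. For a complete theory $U$, we write $U_P$ for the theory of the beautiful pairs of models of $U$, with a predicate for the distance to $R$.

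\begin{defin}
An \emph{$\epsilon$-isomorphism} from $(K,R)$ to $(K',R')$ is an isomorphism $\sigma\colon K\to K'$ such that $\sigma(R)$ and $R'$ are at Hausdorff distance at most $\epsilon$. Two pairs are \emph{approximately isomorphic} if they are $\epsilon$-isomorphic for all $\epsilon>0$. The theory $U_P$ is \emph{approximately $\aleph_0$-categorical} if this holds of any two of its separable models.
\end{defin}

Every $T\in\mcT$ has a beautiful pair $(M,N)$ of countable models. Indeed, take $N$ countable, and let $M$ be a countable saturated model of the elementary diagram of $N$, which exists by $\aleph_0$-stability.

\subsection{Randomizations}

Let $M$ be the countable model of $T\in\mcT$, assumed infinite. Let $\Omega=[0,1]$, and let $\mu$ be Lebesgue measure on $\Omega^2$. The metric structure $M^{\Omega^2}$ consists of the measurable maps $\Omega^2\to M$ modulo null sets. Its metric and predicates are
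\[
d(f,f')=\mu\llbracket f\neq f'\rrbracket,\qquad \mbP[\varphi](\bar f)=\mu\llbracket\varphi(\bar f)\rrbracket,
\]
where $\varphi$ ranges over the formulas of $T$ and $\llbracket\varphi(\bar f)\rrbracket=\{\alpha\in\Omega^2: M\models\varphi(\bar f(\alpha))\}$. Its theory is $T^R$. For $N\preceq M$, we write $N^\Omega$ for the set of $N$-valued maps that depend on the first coordinate only. Elements of $M$ are regarded as constant maps, so $M\subseteq M^\Omega$.

Let $\End(M)$ be the space of elementary embeddings of $M$ into itself, with the topology of pointwise convergence. A measurable map $\hat h\colon\Omega^2\to\End(M)$ acts on $M^{\Omega^2}$ by $(\hat hf)(\alpha)=\hat h(\alpha)(f(\alpha))$. If its values are automorphisms of $M$, it acts as an automorphism.

\begin{theorem}[{\cite[Thm.~5.6]{Iba}}]\label{thm:models}
Up to isomorphism, the separable models of $(T^R)_P$ are exactly the pairs $(M^{\Omega^2},\hat h(M^\Omega))$ with $\hat h\colon\Omega^2\to\End(M)$ measurable.
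\end{theorem}

Every $N\preceq M$ is isomorphic to $M$, so taking $\hat h$ constant shows that $(M^{\Omega^2},N^\Omega)$ is a model of $(T^R)_P$. The pair $(M^{\Omega^2},M^\Omega)$ is the prime model referred to in the introduction \cite[Rmk.~1.8]{HI}. Its primeness plays no role below.

\subsection{Minimal sets}

Let $Q$ be a strongly minimal set in $M^\eq$, defined over a finite set $A\subseteq M^\eq$. Algebraic closure and independence will always be taken over $A$. We use the following standard facts; see \cite[\textsection 5.7, \textsection C.1]{TZ}.

For each $S\subseteq M^\eq$, algebraic closure over $S$ is a pregeometry on $Q$. Its dimension is written $\dim(\,\cdot\,/S)$, and satisfies $\dim(BC/S)=\dim(C/S)+\dim(B/SC)$. All independent pairs in $Q$ have the same type over $A$. Since $M$ is $\aleph_0$-saturated, $Q$ has infinite dimension over every finite set.

The set $Q$ is \emph{strictly minimal} if $\acl(x)\cap Q=\{x\}$ for all $x\in Q$. Such a set is \emph{disintegrated} if all its finite subsets are independent.

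\section{Random subproducts in minimal sets}\label{s:negative}

Fix $T\in\mcT\setminus\mcD$ and a beautiful pair $(M,N)$ of countable models of $T$. Let $Q$ be a non-disintegrated strictly minimal set in $M^\eq$, and let $\pi$ be a definable map from a definable subset of $M^n$ onto $Q$. We take the finite parameter set $A$ to define $\pi$ as well as $Q$.

\begin{theorem}\label{thm:main}
If $\epsilon<1/n$, then $(M^{\Omega^2},M^\Omega)$ is not $\epsilon$-isomorphic to
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pair $(M^{\Omega^2},N^\Omega)$, nor to
\item any separable beautiful pair of models of $T^R$.
\end{enumerate}
Consequently, $(T^R)_P$ is not approximately $\aleph_0$-categorical.
\end{theorem}

The last sentence follows from (i) and Theorem~\ref{thm:models}. The pair in (i) is known to be the unique separable beautiful pair (\cite[Rmk.~5.12]{Iba}, \cite[Appendix]{HI}), so a reader who grants this needs only one of the two items. We prove both in order not to depend on it.

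Call three points of $Q$ a \emph{triangle} if they are pairwise independent and each is algebraic over the other two. By hypothesis $Q$ has a minimal dependent finite subset, and this subset has at least three elements. Add all but three of them to $A$. The remaining three now form a triangle. (We make no further use of strict minimality.) Since independent pairs all have the same type, each independent pair $(x,y)$ extends to a triangle. Choose one, and call it $(x,y,x*y)$.

Let $p_0,p_1,\dots$ be a basis of $Q$. We define lists $X_m$ of $2^m$ points. Put $X_0=(p_0)$, and obtain $X_m$ from $X_{m-1}$ by replacing each entry $x$ with the two entries
\[
x\quad\text{and}\quad x*p_m.
\]
This makes sense because, by induction, $x$ is a non-algebraic point of $\acl(p_0,\dots,p_{m-1})$, so the pair $(x,p_m)$ is independent.

\begin{lem}\label{l:count}
For every $S\subseteq M^\eq$, the proportion $\rho_m(S)$ of entries of $X_m$ that lie in $\acl(S)$ is at most $2^{-\dim(p_1,\dots,p_m/S)}$.
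\end{lem}
\begin{proof}
The case $m=0$ is trivial. Let $m\geq1$ and let $x$ be an entry of $X_{m-1}$. If one of $x$ and $x*p_m$ lies in $\acl(S)$, then $x\in\acl(Sp_m)$. If both do, then $p_m\in\acl(S)$. Therefore
\[
\rho_m(S)\leq 2^{-\dim(p_m/S)}\,\rho_{m-1}(Sp_m),
\]
and we conclude by induction and additivity of dimension.
\end{proof}

\begin{lem}\label{l:average}
Let $(S_\alpha)_{\alpha\in\Omega^2}$ be subsets of $M$ with $\dim(Q/S_\alpha)=\infty$ for almost every $\alpha$. Suppose that for each $a\in M$ the set $\{\alpha: a\notin S_\alpha\}$ is measurable, of measure at most $\epsilon$. Then $\epsilon\geq1/n$.
\end{lem}
\begin{proof}
For each $x\in Q$ choose an $n$-tuple $\tilde x\in\pi\inv(x)$. Let $u_m(\alpha)$ be the proportion of entries $x$ of $X_m$ with $\tilde x\in S_\alpha^n$. The hypothesis on measures gives $\int u_m\,\rd\mu\geq1-n\epsilon$. On the other hand $u_m(\alpha)\leq\rho_m(S_\alpha)$, which tends to $0$ almost everywhere by Lemma~\ref{l:count}. By dominated convergence, $1-n\epsilon\leq0$.
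\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case, we turn an $\epsilon$-isomorphism into a family as in Lemma~\ref{l:average}.

(i) Let $\sigma$ be an $\epsilon$-isomorphism from $(M^{\Omega^2},M^\Omega)$ to $(M^{\Omega^2},N^\Omega)$. Fix a representative of $\sigma(a)$ for each $a\in M$, and define $g_\alpha\colon M\to M$ by $g_\alpha(a)=\sigma(a)(\alpha)$, as in the proof of \cite[Thm.~3.8]{Iba}. Since $\sigma$ preserves the predicates $\mbP[\varphi]$, and there are countably many formulas and tuples, almost every $g_\alpha$ is elementary. Almost every $g_\alpha$ is also onto, because for each $b\in M$,
\[
\mu\{\alpha: b\in g_\alpha(M)\}=\sum_{a\in M}\mu\llbracket\sigma(a)=b\rrbracket=\sum_{a\in M}\mu\llbracket a=\sigma\inv(b)\rrbracket=1.
\]
Put $S_\alpha=g_\alpha\inv(N)$. For almost every $\alpha$, the pair $(M,S_\alpha)$ is isomorphic to $(M,N)$, hence beautiful. So $Q$ has non-algebraic points over $S_\alpha\cup F$ for every finite $F$, that is, $\dim(Q/S_\alpha)=\infty$. Finally, for $a\in M$,
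\[
\mu\{\alpha: a\notin S_\alpha\}=\mu\llbracket\sigma(a)\notin N\rrbracket\leq d(\sigma(a),N^\Omega)\leq\epsilon.
\]

(ii) Here we obtain the family as in \cite{HI}. Pulling back along the $\epsilon$-isomorphism gives a beautiful pair $(M^{\Omega^2},R)$ with $d(a,R)\leq\epsilon$ for all $a\in M$. Let $r_0,r_1,\dots$ represent a dense sequence in $R$, and put $S_\alpha=\{r_j(\alpha):j\in\mbN\}$. Then $\mu\{\alpha:a\notin S_\alpha\}\leq\inf_jd(a,r_j)\leq\epsilon$.

Fix $k$, and a finite tuple $c$ in $M$ over which the elements of $A$ are definable. By the Ryll-Nardzewski theorem, some formula $\theta_j(\bar x,y_0,\dots,y_j,c)$ says that $\bar x$ consists of $k$ tuples whose images under $\pi$ are defined and independent over $y_0,\dots,y_j$. The condition
\[
\mbP[\theta_j](\bar x,r_0,\dots,r_j,c)=1
\]
implies those with smaller $j$. It has a solution in $M^{\Omega^2}$: at each $\alpha$, take the first suitable tuple in a fixed enumeration of $M^{nk}$. By saturation over $R$, these conditions have a common solution, which shows that $\dim(Q/S_\alpha)\geq k$ almost everywhere. Since $k$ was arbitrary, $\dim(Q/S_\alpha)=\infty$ almost everywhere.
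\end{proof}

\begin{rem}
If $M$ is an infinite vector space or affine space over a finite field, we may take $n=1$. Theorem~\ref{thm:main} then excludes every $\epsilon<1$. This is optimal, since $M^{\Omega^2}$ has diameter $1$.
\end{rem}

\section{Approximating injections by permutations}\label{s:positive}

As in \cite[Prop.~3.2]{HI}, we let the second coordinate of $\Omega^2$ decide where a permutation is allowed to differ from a given injection. The simplification is that the possible places are fixed in advance, independently of the injection.

\begin{theorem}
For the theory $T$ of pure infinite sets, $(T^R)_P$ is approximately $\aleph_0$-categorical.
\end{theorem}
\begin{proof}
Take $M=\mbN$ and fix $k\geq1$. For an injection $h\colon\mbN\to\mbN$ and $0\leq i<k$, let $h^{(i)}$ be the permutation that agrees with $h$ outside $i+k\mbN$ and maps $i+k\mbN$ increasingly onto the set of unused values. That set is infinite because it contains $h(i+k\mbN)$, and the map $h\mapsto h^{(i)}$ is Borel. Given a measurable $\hat h\colon\Omega^2\to\End(M)$, define, for $\omega'<1$,
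\[
\hat g(\omega,\omega')=\hat h(\omega,\omega')^{(\lfloor k\omega'\rfloor)}.
\]
Then $\hat g$ acts as an automorphism of $M^{\Omega^2}$. For $f\in M^\Omega$, the maps $\hat gf$ and $\hat hf$ can differ only where $f(\omega)\equiv\lfloor k\omega'\rfloor\pmod k$, which is a set of measure $1/k$. So $\hat g$ is a $1/k$-isomorphism from $(M^{\Omega^2},M^\Omega)$ to $(M^{\Omega^2},\hat h(M^\Omega))$. By Theorem~\ref{thm:models}, any two separable models of $(T^R)_P$ are therefore $2/k$-isomorphic, for every $k$.
\end{proof}

\end{document}
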